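\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\inj}{\operatorname{inj}}

\title{A curvature-free proof for the Euclidean injectivity radius\\ of the Stiefel manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The injectivity radius tells how far a geodesic can be followed with the guarantee that it is the only shortest path between its endpoints. Zimmermann and Stoye determined this number for the Stiefel manifold of orthonormal $p$-frames in $\R^n$ with the Euclidean metric. We give a short proof of their theorem that consists of one integration by parts and Wirtinger's inequality. It uses no curvature bound and no comparison or cut-locus theorem. The radius is $\pi$ for $p<n$. For $p=n\geq2$, the same proof shows that the value has to be corrected to $\sqrt2\,\pi$.
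\end{abstract}

\noindent\textbf{MSC codes.} 15B10, 53C22, 53C30, 58E10

\section{Introduction}
The $(n\times p)$-matrices with orthonormal columns make up the Stiefel manifold $St(n,p)$, a standard domain for optimization and data processing under orthogonality constraints \cite{AMS,EAS}. Many algorithms on $St(n,p)$ invert the Riemannian exponential, and the injectivity radius marks the range in which this is always possible. For the Euclidean metric, Zimmermann and Stoye \cite{ZS} found the value $\pi$. They combine the sectional curvature bounds of \cite{ZScurv}, a Frenet normal form for the geodesics, and Klingenberg's theorem. This approach is extended to other metrics in \cite{SMAZ}.

A shorter route goes through Federer's notion of reach \cite{Federer}. One checks that $St(n,p)$ has reach one and invokes the general fact that a compact submanifold of reach one has injectivity radius at least $\pi$. In \cite[Lemma 2.11]{IST}, this fact is derived from the Gauss equation, Rauch's comparison theorem, Klingenberg's theorem, and Fenchel's bound for the length of closed curves. An earlier estimate of this type, due to Alexander, Berg and Bishop \cite{ABB}, rests on a differential inequality for the Euclidean distance between two geodesics. Recently, Lieutier and Wintraecken \cite{LW} proved that minimizing geodesics of length less than $\pi R$ are unique in any set of reach $R$.

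In this note, we bypass both curvature and reach and prove directly that
\[
 \inj(St(n,p))=\pi\quad(p<n),\qquad \inj(St(n,n))=\sqrt2\,\pi\quad(n\geq2).
\]
Because the constraint $U^TU=I_p$ is quadratic, the difference in energy between a geodesic $\gamma$ and any competing curve $c$ is \emph{exactly} a quadratic form in $c-\gamma$ (Lemma~\ref{lem:energy}). By Wirtinger's inequality, this form is positive definite if $\gamma$ is shorter than $\pi$.

The device is borrowed from the theory of harmonic maps into spheres, where such an expansion of the energy is paired with a Hardy inequality to prove minimality; see \cite{JK} and \cite[Section 5]{INSZ}. Comparing two curves through their difference in the ambient space is also the idea of \cite{ABB}. The contribution here is the matrix form of the identity and the resulting proof for $St(n,p)$. None of the results quoted above is used.

In the preprint \cite{ZS}, the value $\pi$ is also asserted for $p=n$. This case needs the correction stated above. For instance, $St(2,2)$ consists of two circles of radius $\sqrt2$. The corrected value agrees with the length of the shortest geodesic loops on the orthogonal group recorded in \cite[Section 6]{AM}.

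\paragraph{Organisation of the paper}
Section~\ref{sec:background} recalls the geodesic equation and Wirtinger's inequality. The proof is in Section~\ref{sec:main}, and Section~\ref{sec:summary} gives a summary.

\paragraph{Notation}
Throughout, $1\leq p\leq n$ and $n\geq2$, which leaves out only the two-point set $St(1,1)$.

\medskip
\begin{small}
\begin{tabular}{@{}ll@{}}
Symbol & meaning\\
\midrule
$\langle X,Y\rangle$, $\|X\|$ & inner product $\tr(X^TY)$ and Frobenius norm\\
$\|X\|_2$ & spectral norm; $\|X\|_2\leq\|X\|$ and $\|XY\|\leq\|X\|_2\|Y\|$\\
$\dot c$, $L(c)$ & derivative with respect to $t$ and length of a curve $c$\\
$\Exp_U$ & Riemannian exponential at $U$\\
$\exp_m$ & matrix exponential
\end{tabular}
\end{small}

\section{Background}\label{sec:background}
We need two classical facts, and we include the derivation of each.

\subsection{The Stiefel manifold}
The set $St(n,p)=\{U\in\R^{n\times p}\mid U^TU=I_p\}$ is a compact submanifold of $\R^{n\times p}$. The \emph{Euclidean metric} is the restriction of $\langle\cdot,\cdot\rangle$ to its tangent spaces. The tangent and normal spaces at $U$ are
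\[
 T_USt(n,p)=\{\Delta\mid U^T\Delta+\Delta^TU=0\},\qquad N_USt(n,p)=\{US\mid S=S^T\},
\]
see \cite[Section 2.2]{EAS}. A curve $\gamma$ in $St(n,p)$ is a geodesic if its acceleration is normal, that is, $\ddot\gamma=-\gamma S$ with $S(t)$ symmetric. Differentiating $\gamma^T\gamma=I_p$ twice identifies $S$, and the geodesic equation becomes
\begin{equation}\label{eq:geo}
 \ddot\gamma=-\gamma S,\qquad S=\dot\gamma^T\dot\gamma .
\end{equation}
The geodesic with $\gamma(0)=U$ and $\dot\gamma(0)=\Delta$ is $\gamma(t)=\Exp_U(t\Delta)$. It exists for all $t$, depends smoothly on $\Delta$, and has constant speed $\|\Delta\|$.

\begin{definition}[Injectivity radius]\label{def:inj}
The number $\inj_U$ is the supremum of all $r>0$ such that $\Exp_U$ is injective on the ball $\{\Delta\in T_USt(n,p)\mid\|\Delta\|<r\}$. We set $\inj(St(n,p))=\inf_U\inj_U$.
\end{definition}

This is the definition used in \cite{ZS}. It is also common to require that $\Exp_U$ be a diffeomorphism onto its image, or that the geodesics in the ball be length-minimizing. Our proof covers all three versions without appealing to their equivalence.

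\subsection{Curves and Wirtinger's inequality}
Every curve $c$ of finite length can be parameterized on $[0,1]$ proportionally to arc length. It is then Lipschitz with $\|\dot c\|=L(c)$ almost everywhere, so its \emph{energy} $\int_0^1\|\dot c\|^2dt$ equals $L(c)^2$.

Wirtinger's inequality \cite[Section 7.7]{HLP} states that a Lipschitz map $W\colon[0,1]\to\R^{n\times p}$ with $W(0)=W(1)=0$ satisfies
\begin{equation}\label{eq:wirt}
 \int_0^1\|\dot W\|^2\,dt\;\geq\;\pi^2\int_0^1\|W\|^2\,dt .
\end{equation}
Indeed, $\varphi(t)=\pi\cot(\pi t)$ solves $\dot\varphi+\varphi^2=-\pi^2$, whence
\[
 \|\dot W\|^2-\pi^2\|W\|^2=\|\dot W-\varphi W\|^2+\tfrac{d}{dt}\big(\varphi\|W\|^2\big).
\]
Integrate over $[\epsilon,1-\epsilon]$ and let $\epsilon\to0$. The boundary terms are $O(\epsilon)$, and \eqref{eq:wirt} follows.

\section{Main results}\label{sec:main}
We first compute the energy of a curve relative to a geodesic with the same endpoints. This shows that short geodesics are the unique minimizers and bounds the injectivity radius from below. A circle provides the matching upper bound.

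\begin{lemma}\label{lem:energy}
Let $\gamma\colon[0,1]\to St(n,p)$ be a geodesic, let $c\colon[0,1]\to St(n,p)$ be a Lipschitz curve with $c(0)=\gamma(0)$ and $c(1)=\gamma(1)$, and put $W=c-\gamma$. Then
\[
 \int_0^1\|\dot c\|^2\,dt-\int_0^1\|\dot\gamma\|^2\,dt=\int_0^1\Big(\|\dot W\|^2-\|\dot\gamma W^T\|^2\Big)\,dt .
\]
\end{lemma}
\begin{proof}
Expanding $(\gamma+W)^T(\gamma+W)=I_p$ gives $\gamma^TW+W^T\gamma=-W^TW$. By \eqref{eq:geo} and the symmetry of $S$,
\[
 2\langle\ddot\gamma,W\rangle=-\tr\big(S(\gamma^TW+W^T\gamma)\big)=\tr(SW^TW)=\|\dot\gamma W^T\|^2 .
\]
Now integrate $\|\dot c\|^2-\|\dot\gamma\|^2=\|\dot W\|^2+2\langle\dot\gamma,\dot W\rangle$. Since $W$ vanishes at both ends, integration by parts turns the last term into $-2\langle\ddot\gamma,W\rangle$.
\end{proof}

\begin{theorem}\label{thm:min}
Let $\gamma(t)=\Exp_U(t\Delta)$, $t\in[0,1]$, and suppose that $\sigma:=\max_t\|\dot\gamma(t)\|_2<\pi$. Then:
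\begin{enumerate}
\item[(a)] Up to parameterization, $\gamma$ is the unique shortest curve between its endpoints.
\item[(b)] The differential of $\Exp_U$ at $\Delta$ is invertible.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $c$ be a curve of finite length with the same endpoints, parameterized on $[0,1]$ with constant speed. Lemma~\ref{lem:energy}, the bound $\|\dot\gamma W^T\|\leq\sigma\|W\|$, and \eqref{eq:wirt} yield
\begin{equation}\label{eq:gap}
 L(c)^2-L(\gamma)^2\;\geq\;(\pi^2-\sigma^2)\int_0^1\|c-\gamma\|^2\,dt .
\end{equation}
Hence $L(c)\leq L(\gamma)$ forces $c=\gamma$.

(b) Let $H$ be in the kernel of the differential. Put $\gamma_s(t)=\Exp_U(t(\Delta+sH))$ and $W=\partial_s\gamma_s|_{s=0}$. Then $W$ is tangent to $St(n,p)$ along $\gamma$, with $W(0)=W(1)=0$ and $\dot W(0)=H$. Differentiating \eqref{eq:geo} with respect to $s$ gives $\ddot W=-WS-\gamma\,\partial_sS$. The last term is normal because $\partial_sS$ is symmetric. Therefore
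\[
 \int_0^1\|\dot W\|^2\,dt=-\int_0^1\langle\ddot W,W\rangle\,dt=\int_0^1\|\dot\gamma W^T\|^2\,dt\leq\sigma^2\int_0^1\|W\|^2\,dt .
\]
By \eqref{eq:wirt}, $W=0$, and so $H=0$.
\end{proof}

Part (b) is needed only for the diffeomorphism version of Definition~\ref{def:inj}.

For the upper bound, we use the familiar plane rotations, cf.\ \cite{AM,ZS}. Let $U=(u_1,\dots,u_p)$ be any point of $St(n,p)$. If $p<n$, choose a unit vector $q$ orthogonal to all $u_j$ and set
\[
 \eta(t)=(\cos t\;u_1+\sin t\;q,\ u_2,\dots,u_p),\qquad P=\diag(1,0,\dots,0).
\]
If $p=n$, set
\[
 \eta(t)=(\cos t\;u_1+\sin t\;u_2,\ \cos t\;u_2-\sin t\;u_1,\ u_3,\dots,u_n),\qquad P=\diag(1,1,0,\dots,0).
\]
In both cases, $\eta$ lies in $St(n,p)$ and satisfies $\dot\eta^T\dot\eta=P$ and $\ddot\eta=-\eta P$. By \eqref{eq:geo}, it is a $2\pi$-periodic geodesic through $U$. Its speed $\sqrt{\tr P}$ is $1$ in the first case and $\sqrt2$ in the second.

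\begin{theorem}\label{thm:inj}
Under the Euclidean metric, the injectivity radius of $St(n,p)$ at every point is
\[
 \rho=\begin{cases}\pi,&p<n,\\ \sqrt2\,\pi,&p=n\geq2.\end{cases}
\]
\end{theorem}
\begin{proof}
Let $\gamma(t)=\Exp_U(t\Delta)$ with $\|\Delta\|<\rho$. If $p<n$, then $\|\dot\gamma\|_2\leq\|\dot\gamma\|=\|\Delta\|<\pi$. If $p=n$, then $\dot\gamma$ has the same singular values as the skew-symmetric matrix $\gamma^T\dot\gamma$. The nonzero ones come in pairs, so $\|\dot\gamma\|_2\leq\|\Delta\|/\sqrt2<\pi$. Thus Theorem~\ref{thm:min} applies, and $\gamma$ is length-minimizing on $[0,1]$.

If $\Exp_U(\tilde\Delta)=\Exp_U(\Delta)$ with $\|\tilde\Delta\|\leq\|\Delta\|<\rho$, then \eqref{eq:gap} with $c(t)=\Exp_U(t\tilde\Delta)$ gives $c=\gamma$, that is, $\tilde\Delta=\Delta$. So $\Exp_U$ is injective on the open ball of radius $\rho$. By Theorem~\ref{thm:min}(b) and the inverse function theorem, it maps this ball diffeomorphically onto its image.

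Conversely, the two vectors $\pm\pi\dot\eta(0)$ have norm $\rho$ and the same image $\eta(\pi)=\eta(-\pi)$. Hence $\Exp_U$ is injective on no larger ball. Likewise, $\eta$ is not minimizing on $[0,t]$ for $\pi<t<2\pi$, because $\eta(t)=\eta(t-2\pi)$.
\end{proof}

We close with two by-products that play no role in the proof.

\begin{remark}\label{rem:loops}
The length of the shortest closed geodesics, which is the main intermediate result of \cite{ZS}, now follows at once. Write a nonconstant geodesic loop of length $\ell$ as $t\mapsto\Exp_U(t\Delta)$, $t\in[-1,1]$, with $U$ its midpoint. Then $\Exp_U(\Delta)=\Exp_U(-\Delta)$, so $\ell=2\|\Delta\|\geq2\rho$. Equality is attained by $\eta$.
\end{remark}

\begin{remark}\label{rem:spectral}
In Theorem~\ref{thm:min}, one has $\sigma=\|\Delta\|_2$. To see this, let $A=\gamma^T\dot\gamma=-A^T$. By \eqref{eq:geo}, $\dot A=0$ and $\dot S=AS-SA$. Thus $S(t)=\exp_m(tA)\,\Delta^T\Delta\,\exp_m(-tA)$ has constant eigenvalues. Consequently, \emph{every geodesic $t\mapsto\Exp_U(t\Delta)$, $t\in[0,1]$, with $\|\Delta\|_2<\pi$ is the unique shortest curve between its endpoints.} The constant $\pi$ is optimal, since $\|\dot\eta(0)\|_2=1$. For $n\geq2p$, this criterion certifies geodesics of any length below $\pi\sqrt p$: take $\Delta=sQ$ with $Q\in St(n,p)$, $U^TQ=0$, and $0\le s<\pi$.
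\end{remark}

\section{Summary and outlook}\label{sec:summary}
The Euclidean injectivity radius of $St(n,p)$ is $\pi$ for $p<n$ and $\sqrt2\,\pi$ for $p=n\geq2$. Both values follow from the single inequality \eqref{eq:gap}, in which $\pi$ enters as the constant of Wirtinger's inequality. The quantity that controls minimality in this argument is the spectral norm of the velocity. Remark~\ref{rem:spectral} therefore gives a cheap sufficient test for whether a computed geodesic is minimal, a question raised in \cite{MAM}.

Lemma~\ref{lem:energy} depends on the metric being induced by the ambient matrix space. We do not know whether a similar identity gives sharp results for the canonical metric or for the other metrics studied in \cite{AM,SMAZ}.

\end{document}
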